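\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\newcommand\R{\mathbb{R}}
\newcommand\diw{\operatorname{div}}
\newcommand\indi[1]{\mathbf{1}_{#1}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[remark]{Definition}
\theoremstyle{plain}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{corollary}[remark]{Corollary}
\numberwithin{equation}{section}

\title[Decay of the vorticity of plane steady flows]
{Decay of the vorticity of plane steady Navier--Stokes flows
with finite Dirichlet integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the behavior at infinity of an arbitrary solution of
\[
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \diw u=0,\qquad
\int_\Omega|\nabla u|^2dx<\infty
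\]
in a plane exterior domain $\Omega$. We prove that the vorticity is
$o(|x|^{-4/5})$, which improves the exponent $3/4$ found by Gilbarg and
Weinberger in 1978. No symmetry, smallness, boundary condition or flux
condition is assumed. The difficulty is that $3/4$ is the best exponent
provided by the local theory of the linear vorticity equation. We obtain
$4/5$ from a nonlinear mean value inequality, and we show that this
inequality is sharp.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the steady Navier--Stokes equations
\begin{align}
-\Delta u+(u\cdot\nabla)u+\nabla p&=0\quad\text{in }\Omega,\label{1.1}\\
\diw u&=0\quad\text{in }\Omega,\label{1.2}
\end{align}
where $\Omega\subset\R^2$ is a domain with compact complement. The only
assumption on the solution is
\begin{equation}\label{1.3}
\int_\Omega|\nabla u|^2dx<\infty .
\end{equation}
We look for a rate of decay of the vorticity
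$\omega=\partial_1u_2-\partial_2u_1$ which holds for all such solutions.

Condition \eqref{1.3} comes from the problem of the flow past an obstacle.
It is the bound satisfied by the solutions that J.~Leray constructed in
\cite{Le} for every Reynolds number, and their behavior at infinity has to
be deduced from it (see \cite[Chapter XII]{Ga}).

The first general results are due to D.~Gilbarg and H.~F.~Weinberger
\cite{GW}. They proved that the pressure has a limit at infinity and that,
if $u$ is bounded,
\begin{equation}\label{1.4}
\omega(x)=o(|x|^{-3/4}),\qquad \nabla u(x)=o(|x|^{-3/4}\ln|x|).
\end{equation}
Building on the work of C.~J.~Amick \cite{Am}, M.~Korobkov, K.~Pileckas and
R.~Russo showed in \cite{KPR19} that $u$ always has a uniform limit
$u_\infty$, so that \eqref{1.4} always holds. Estimate \eqref{1.4} is
extended in \cite{KTW} to solutions with $\nabla u\in L^q$, $q>2$, and
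recent estimates for the means of $u$ over circles can be found in \cite{KZ}.

When $u_\infty\neq0$ the equations can be linearized at infinity. One then
has $\omega=O(|x|^{-1})$, and this rate is attained in the wake of an
obstacle (see \cite{Sa} and \cite{Cl}). When $u_\infty=0$ no such
linearization is known. The spiral flows of G.~Hamel \cite{Ha}, given in
polar coordinates by $u=-\mu r^{-1}e_r+r^{1-\mu}e_\theta$ with $\mu>1$,
show that no power rate of decay holds for the velocity of all solutions.
For the vorticity, the exponent in \eqref{1.4} has to our knowledge never
been improved.

The reason is that \eqref{1.4} treats $\omega$ as a solution of the linear
equation $\Delta\omega=u\cdot\nabla\omega$ with a bounded drift, and the
local $L^2$--$L^\infty$ estimate for this equation gives nothing more. For
instance, if $u$ is a constant unit vector, the fundamental solution is of
size $r^{-1/2}$ at distance $r$, in a wake of width $r^{1/2}$. Once it is
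normalized in $L^2(\{r<|x|<2r\})$, its maximum there is of order $r^{-3/4}$.

We prove in Theorem \ref{th4.1} that every solution of
\eqref{1.1}--\eqref{1.3} nevertheless satisfies
\begin{equation}\label{1.5}
\omega(x)=o(|x|^{-4/5}),\qquad
|\nabla u(x)|+|\nabla p(x)|=o(|x|^{-4/5}\ln|x|).
\end{equation}
This follows from the mean value inequality
\begin{equation}\label{1.6}
|\omega(x)|^{5/2}\le \frac{C\ell^{1/2}}{\rho^2}\int_{B_\rho(x)}\omega^2dy
\end{equation}
of Corollary \ref{cor3.4}, in which $\ell$ is essentially a bound for the
flux of energy across the level lines of the Bernoulli function
$\Phi=p+|u|^2/2$. The same argument gives $\omega=O(|x|^{\alpha-1})$
whenever $|u|\ge c|x|^{-\alpha}$ (Theorem \ref{th4.2}). For $\alpha=0$ this
is the exact rate recalled above, obtained here without linearization.

We do not reach the exponent $1$ in general. This is the exponent suggested,
for $u_\infty=0$ and a nonzero net force, by the asymptotic and numerical
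study \cite{GuW}, and it remains open whether it holds for all solutions.
Proposition \ref{prop3.5} shows that the power of $\rho$ in \eqref{1.6} is
optimal, so that any further gain needs information of another kind.

The proof starts from an estimate of $\int|\nabla\Phi|^2$ between two levels
of $\Phi$. This is the truncation estimate of the theory of elliptic
equations with integrable data \cite{BG,B6}. Fluxes across level lines of
$\Phi$ were used for the Navier--Stokes equations in \cite{KPR15}, and the
joint study of $\Phi$ and of the level lines of $\omega$ goes back to
\cite{Am}. The new point is to count, on concentric circles, how the curve
$(\omega,\Phi)$ passes around a small rectangle. The equations force this
count to be almost independent of the circle. We place the rectangle so that
the count is close to a half-integer. Every circle must then meet the
preimage of the rectangle, and the classical length--area argument shows
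that this preimage is large.

The paper is organized in the following way. Section 2 fixes the notation
and collects the properties of the solutions that we need. In Section 3 we
prove \eqref{1.6} and its optimality. The two decay results are established
in Section 4.

\section{Assumptions and definitions}

\subsection{Notations and hypotheses}

We denote by $B_\rho(x)$ the open disc of center $x$ and radius $\rho$, and
we write $B_\rho=B_\rho(0)$ and $S_r=\partial B_r$. On $S_r$, the symbols
$\partial_r$ and $\partial_\tau$ stand for the outer normal derivative and
the counterclockwise tangential derivative, and integrals are taken with
respect to arc length. We set $\xi^\perp=(-\xi_2,\xi_1)$ and
$\nabla^\perp=(-\partial_2,\partial_1)$. The characteristic function of a
set $G$ is $\indi{G}$ and its Lebesgue measure is $|G|$.

To a solution $(u,p)$ of \eqref{1.1}--\eqref{1.2} we associate
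\[
\omega=\partial_1u_2-\partial_2u_1,\qquad \Phi=p+\tfrac12|u|^2,\qquad
L=\Delta-u\cdot\nabla .
\]
Taking the viscosity equal to $1$ is no restriction. A force with compact
support is also covered, since its support can be removed from $\Omega$.
We fix $R\ge1$ such that the closure of $E=\{|x|>R\}$ lies in $\Omega$.

\subsection{Definition of a $D$-solution of \eqref{1.1}--\eqref{1.2}}

\begin{definition}\label{def2.1}
A $D$-solution is a pair $(u,p)$, smooth in $\Omega$, which satisfies
\eqref{1.1}, \eqref{1.2} and \eqref{1.3}.
\end{definition}

\begin{remark}
Weak solutions satisfying \eqref{1.3} are smooth in $\Omega$ (see
\cite[Chapter IX]{Ga}), so that they are $D$-solutions.
\end{remark}

\subsection{Properties of a $D$-solution of \eqref{1.1}--\eqref{1.2}}

We use the following known result. The statements on $p$ and $\omega$ are
proved in \cite{GW}, and the statement on $u$ is proved in \cite{KPR19}.

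\begin{theorem}\label{th2.3}
If $(u,p)$ is a $D$-solution, then $u$ and $p$ have finite limits and
$\omega$ tends to $0$ as $|x|\to\infty$, uniformly in the direction.
\end{theorem}

In particular $u$ and $\omega$ are bounded in $E$. For a $D$-solution we
always choose the additive constant in $p$ so that $\Phi$ tends to $0$ at
infinity.

The identities of the next lemma are local and do not require \eqref{1.3}.

\begin{lemma}\label{lem2.4}
Every smooth solution of \eqref{1.1}--\eqref{1.2} satisfies
\begin{gather}
\nabla\Phi=\nabla^\perp\omega-\omega u^\perp,\label{2.1}\\
L\omega=0,\qquad L\Phi=\omega^2,\label{2.2}\\
\partial_1\Phi\,\partial_2\omega-\partial_2\Phi\,\partial_1\omega
=\omega\Delta\omega-|\nabla\omega|^2.\label{2.3}
\end{gather}
\end{lemma}

\begin{proof}
Since $\Delta u=\nabla^\perp\omega$ and
$(u\cdot\nabla)u=\frac12\nabla|u|^2+\omega u^\perp$, equation \eqref{1.1} is
\eqref{2.1}. The curl of \eqref{2.1} gives $L\omega=0$. Its divergence gives
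$\Delta\Phi=\omega^2-u^\perp\cdot\nabla\omega$, and its scalar product with
$u$ gives $u\cdot\nabla\Phi=-u^\perp\cdot\nabla\omega$. Hence
$L\Phi=\omega^2$. Finally the left-hand side of \eqref{2.3} is
\[
-\nabla\Phi\cdot\nabla^\perp\omega
=\omega\,u\cdot\nabla\omega-|\nabla\omega|^2
=\omega\Delta\omega-|\nabla\omega|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem2.5}
Let $(u,p)$ be a $D$-solution and let
\[
\ell_0=\int_E\omega^2dx+\int_{S_R}\big(|\nabla\Phi|+|\Phi||u|\big).
\]
Then, for every bounded interval $I\subset\R$,
\begin{equation}\label{2.4}
\int_{E\cap\{\Phi\in I\}}|\nabla\Phi|^2dx\le\ell_0|I| .
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $0\notin\overline I$. Let $T(t)=\int_0^t\indi{I}$ and
$\Theta(t)=\int_0^tT$. Both functions vanish near $0$, so that $T(\Phi)$ and
$\Theta(\Phi)$ vanish for large $|x|$. We multiply $L\Phi=\omega^2$ by
$T(\Phi)$ and integrate over $E$. If $n$ is the outer normal to $E$, this
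gives
\[
\int_{E\cap\{\Phi\in I\}}|\nabla\Phi|^2dx
=-\int_ET(\Phi)\,\omega^2dx
+\int_{S_R}\big(T(\Phi)\nabla\Phi-\Theta(\Phi)u\big)\cdot n .
\]
As $|T|\le|I|$ and $|\Theta(t)|\le|I||t|$, we obtain \eqref{2.4}. For a
general $I$ we apply this to $I\cap(1/j,\infty)$ and to
$I\cap(-\infty,-1/j)$, let $j\to\infty$, and recall that $\nabla\Phi=0$
almost everywhere on $\{\Phi=0\}$.
\end{proof}

\section{A mean value inequality for the vorticity}

In this section $(u,p)$ is a smooth solution of \eqref{1.1}--\eqref{1.2} in
a neighborhood of the closure of a disc $B$, and $\ell>0$ is a number such
that
\begin{gather}
\int_{B\cap\{\Phi\in I\}}|\nabla\Phi|^2dx\le\ell|I|
\quad\text{for every bounded interval }I,\label{3.1}\\
\int_B\omega^2dx\le\ell,\qquad K^2\sup_B|\omega|\le\ell .\label{3.2}
\end{gather}
Here $K\ge1$ is an absolute constant which is fixed in Step 4 below. These
conditions are inherited by every disc contained in $B$. The letters $c$,
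$C$, $C_i$ denote positive absolute constants.

\begin{theorem}\label{th3.1}
Let $B=B_{4\rho}(x_0)$ and assume \eqref{3.1}--\eqref{3.2}. Assume moreover
that
\begin{equation}\label{3.3}
a:=|\omega(x_0)|>0\qquad\text{and}\qquad|\omega|\le2a\ \text{ in }B .
\end{equation}
Then either $|\omega|\ge a/4$ in $B_\rho(x_0)$, or there is an interval $I$
of length $K\sqrt{a\ell}$ such that
\begin{equation}\label{3.4}
\int_{B\cap\{\Phi\in I\}}\omega^2dx\ge c\,a^{5/2}\ell^{-1/2}\rho^2 .
\end{equation}
\end{theorem}

\begin{proof}
After a translation and, if necessary, a reflection, we may assume that
$x_0=0$ and $\omega(0)=a$. We suppose that the first alternative fails, so
that $\omega(x_1)<a/4$ at some $x_1\in B_\rho$. Throughout the proof the
constants $C$ and $C_i$ do not depend on $K$.

Define
\[
\Lambda=K\sqrt{a\ell},\qquad P=\frac{\ell}{\Lambda},\qquad
\varepsilon=\frac{a}{\Lambda}.
\]
By \eqref{3.2},
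\begin{equation}\label{3.5}
P=\frac1K\sqrt{\frac{\ell}{a}}\ge1,\qquad \varepsilon P=K^{-2}.
\end{equation}
For a real number $s$, to be chosen in Step 1, we set
\[
v=\frac{\omega}{a},\qquad w=\frac{\Phi-s}{\Lambda}.
\]
Lemma \ref{lem2.4} and \eqref{3.1}--\eqref{3.3} read as follows in $B$:
\begin{gather}
|v|\le2,\qquad Lv=0,\qquad \int_B|Lw|\,dx\le P,\qquad
\int_{B\cap\{0<w<1\}}|\nabla w|^2dx\le P,\label{3.6}\\
|v||u|\le|\nabla v|+\varepsilon^{-1}|\nabla w|,\label{3.7}\\
\partial_1w\,\partial_2v-\partial_2w\,\partial_1v
=\varepsilon\big(v\Delta v-|\nabla v|^2\big).\label{3.8}
\end{gather}

\medskip
{\slshape Step 1.} We choose the level $s$. Let $A=\{\rho<|x|<2\rho\}$. By
the maximum principle for $L$, the component of $\{x\in B:v>3/4\}$ which
contains $0$ is not relatively compact in $B$. The same holds for the
component of $\{x\in B:v<1/4\}$ which contains $x_1$. Hence there are two
simple polygonal arcs $\Gamma^+$ and $\Gamma^-$, joining $S_\rho$ to
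$S_{2\rho}$ and lying in $A$ except for their endpoints, such that
\[
v>3/4\ \text{ on }\Gamma^+,\qquad v<1/4\ \text{ on }\Gamma^- .
\]
These arcs are disjoint. They divide $A$ into two components, which lie on
opposite sides of each arc. Let $\sigma$ be the characteristic function of
one of these components.

Fix a smooth nondecreasing function $h$ with $h=0$ on $(-\infty,3/8]$ and
$h=1$ on $[5/8,\infty)$. Since $h'(v)$ vanishes near $\Gamma^\pm$, the
functions $\sigma h'(v)$ and
\[
H=\sigma\,h'(v)\,h'(w)
\]
are smooth in $A$. For $\rho<r<2\rho$ we define
\begin{equation}\label{3.9}
N(r)=\int_{S_r}\sigma\,h(w)\,\partial_\tau h(v),\qquad
\widetilde N(r)=N(r)-\varepsilon\int_{S_r}Hv\,\partial_rv .
\end{equation}

Fix $r_0\in(\rho,2\rho)$ such that $S_{r_0}$ avoids the vertices of
$\Gamma^\pm$ and meets these arcs transversally. The function $\sigma$ jumps
by $\pm1$ at each intersection point. There is an odd number of such points
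on $\Gamma^+$, where $h(v)=1$, while $h(v)=0$ on $\Gamma^-$. Therefore
$\int_{S_{r_0}}\sigma\,\partial_\tau h(v)$ is an odd integer.

Now $\widetilde N(r_0)$ depends continuously on $s$. It is equal to this odd
integer when $s\le\inf_B\Phi-\Lambda$, and to $0$ when $s\ge\sup_B\Phi$. We
can thus fix $s$ in such a way that
\begin{equation}\label{3.10}
|\widetilde N(r_0)|=\tfrac12 .
\end{equation}
We take $I=(s,s+\Lambda)$ and we set
\[
V=\int_{B\cap\{0<w<1\}}v^2dx,\qquad
G=\Big\{x\in A:\ \tfrac14<v<\tfrac34,\ \tfrac14<w<\tfrac34\Big\}.
\]
The left-hand side of \eqref{3.4} is $a^2V$. In view of \eqref{3.5}, it is
enough to find an absolute constant $\delta>0$ such that
\begin{equation}\label{3.11}
VP\ge\delta^2\rho^2 .
\end{equation}

\medskip
{\slshape Step 2.} We estimate the Dirichlet integral of $(v,w)$ over $G$.

\begin{lemma}\label{lem3.2}
We have
\[
\int_G\big(|\nabla v|^2+|\nabla w|^2\big)dx
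\le C\Big(P+\frac{V}{\rho^2}+K^2P\,\frac{\sqrt{VP}}{\rho}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem3.2}]
The integral of $|\nabla w|^2$ is bounded in \eqref{3.6}. Fix
$\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on
$[1/4,3/4]$. In what follows $\zeta$ and its derivatives are evaluated at
$w$. Since $Lv=0$,
\[
L(v^2\zeta^2)=2\zeta^2|\nabla v|^2+8v\zeta\zeta'\,\nabla v\cdot\nabla w
+v^2(\zeta^2)''|\nabla w|^2+v^2(\zeta^2)'Lw .
\]
Young's inequality and the bound $|v|\le2$ give
\begin{equation}\label{3.12}
\zeta^2|\nabla v|^2\le L(v^2\zeta^2)+C\,\indi{\{0<w<1\}}|\nabla w|^2+C|Lw| .
\end{equation}
Let $\eta\in C_c^\infty(B)$ satisfy $0\le\eta\le1$, $\eta=1$ in $B_{2\rho}$
and $\rho|\nabla\eta|+\rho^2|\nabla^2\eta|\le C$. Set
$Y=\int_B\eta^2\zeta^2|\nabla v|^2dx$. We multiply \eqref{3.12} by $\eta^2$
and integrate. As $\diw u=0$, estimates \eqref{3.6} yield
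\[
Y\le CP+\int_Bv^2\zeta^2\big(\Delta(\eta^2)+u\cdot\nabla(\eta^2)\big)dx
\le CP+\frac{CV}{\rho^2}+\frac C\rho\int_B\eta\,\zeta^2v^2|u|\,dx .
\]
The velocity is eliminated by means of \eqref{3.7}:
\[
\int_B\eta\,\zeta^2v^2|u|\,dx
\le\int_B\eta\,\zeta^2|v|\big(|\nabla v|+\varepsilon^{-1}|\nabla w|\big)dx
\le\sqrt V\big(\sqrt Y+\varepsilon^{-1}\sqrt P\big).
\]
We absorb the term containing $\sqrt Y$ by Young's inequality and use
$\varepsilon^{-1}=K^2P$. Since $\eta\zeta=1$ in $G$, the lemma follows.
\end{proof}

\medskip
{\slshape Step 3.} We show that $\widetilde N$ varies little, and that
$N(r)$ is an integer when $(v,w)$ varies little on $S_r\cap G$.

\begin{lemma}\label{lem3.3}
Let $\rho<r<2\rho$. Then
\begin{equation}\label{3.13}
|\widetilde N(r)-\widetilde N(r_0)|
\le C\varepsilon\int_G\big(|\nabla v|^2+|\nabla w|^2\big)dx .
\end{equation}
If moreover
\begin{equation}\label{3.14}
\int_{S_r\cap G}\big(|\nabla v|+|\nabla w|\big)<\tfrac18,
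\end{equation}
then $N(r)$ is an integer and $|\widetilde N(r)-N(r)|\le C\varepsilon$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem3.3}]
Let $\rho<r_1<r_2<2\rho$ and $A'=\{r_1<|x|<r_2\}$. The form
$\sigma h(w)\,dh(v)$ is smooth in $A$, with differential $H\,dw\wedge dv$.
By Stokes' formula and \eqref{3.8},
\[
N(r_2)-N(r_1)=\varepsilon\int_{A'}H\big(v\Delta v-|\nabla v|^2\big)dx .
\]
We integrate $Hv\Delta v$ by parts. The boundary terms are those which
appear in \eqref{3.9}, so that
\[
\widetilde N(r_2)-\widetilde N(r_1)
=-\varepsilon\int_{A'}\big(\nabla(Hv)\cdot\nabla v+H|\nabla v|^2\big)dx .
\]
Since $|H|\le C\indi{G}$ and
$|\nabla(Hv)|\le C\indi{G}(|\nabla v|+|\nabla w|)$, this proves
\eqref{3.13}.

Assume now \eqref{3.14}. The bound on $\widetilde N(r)-N(r)$ is immediate
from \eqref{3.9}. The circle $S_r$ meets $\Gamma^+$, hence it is not
contained in $G$. If $(v,w)$ took a value in $[3/8,5/8]^2$ at a point of
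$S_r$, then $v$ or $w$ would change by at least $1/8$ between this point and
the first exit from $G$. This is excluded by \eqref{3.14}. Thus
\begin{equation}\label{3.15}
(v,w)\notin[3/8,5/8]^2\quad\text{everywhere on }S_r .
\end{equation}
The integrand of $N(r)$ vanishes outside $S_r\cap\{3/8<v<5/8\}$, which is a
union of at most countably many disjoint open arcs. Let $\gamma$ be one of
them. It does not meet $\Gamma^\pm$, so $\sigma$ is constant on $\gamma$. By
\eqref{3.15} and connectedness, $h(w)$ is identically $0$ or identically $1$
on $\gamma$. At the endpoints of $\gamma$ we have $h(v)\in\{0,1\}$. The
contribution of $\gamma$ to $N(r)$ is therefore $0$, $1$ or $-1$. The sum of
these contributions converges absolutely, so $N(r)$ is an integer.
\end{proof}

\medskip
{\slshape Step 4.} We prove \eqref{3.11}. Let $0<\delta\le K^{-2}$ and
suppose that $VP<\delta^2\rho^2$. Since $P\ge1$, Lemma \ref{lem3.2} gives
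\begin{equation}\label{3.16}
\int_G\big(|\nabla v|^2+|\nabla w|^2\big)dx\le C_1P .
\end{equation}
We have $|G|\le16V$, so that by the Cauchy--Schwarz inequality
\[
\int_\rho^{2\rho}\Big(\int_{S_r\cap G}\big(|\nabla v|+|\nabla w|\big)\Big)dr
\le(32\,C_1VP)^{1/2}\le C_2\,\delta\rho .
\]
If $C_2\delta<1/8$, there is thus a radius $r\in(\rho,2\rho)$ for which
\eqref{3.14} holds. By Lemma \ref{lem3.3}, \eqref{3.16} and \eqref{3.5},
the number $N(r)$ is an integer and
\[
|N(r)-\widetilde N(r_0)|\le C\varepsilon+C\,C_1\varepsilon P\le C_3K^{-2}.
\]
The constants $C_2$ and $C_3$ depend neither on $K$ nor on $\delta$. We fix
first $K\ge1$ with $C_3K^{-2}<1/2$, and then $\delta\le K^{-2}$ with
$C_2\delta<1/8$. The last inequality then contradicts \eqref{3.10}. This
proves \eqref{3.11} and the theorem.
\end{proof}

Assumption \eqref{3.3} can be removed by the usual choice of a maximum point
with a weight.

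\begin{corollary}\label{cor3.4}
If \eqref{3.1}--\eqref{3.2} hold in $B=B_\rho(x)$, then
\[
|\omega(x)|^{5/2}\le\frac{C\ell^{1/2}}{\rho^2}\int_{B_\rho(x)}\omega^2dy .
\]
\end{corollary}

\begin{proof}
We may assume that $\omega(x)\ne0$. Let $0<\beta\le1$, and let $x_0$ be a
maximum point of $(\rho-|y-x|)^\beta|\omega(y)|$ in $\overline B$. Set
$d=\rho-|x_0-x|>0$ and $a=|\omega(x_0)|$. Then
\begin{equation}\label{3.17}
\rho^\beta|\omega(x)|\le d^\beta a,\qquad |\omega(x)|\le a,\qquad
|\omega|\le2a\ \text{ in }B_{d/2}(x_0),
\end{equation}
so that Theorem \ref{th3.1} applies in $B_{d/2}(x_0)$. In its first
alternative we have $a^2d^2\le C\int_B\omega^2dy$. Since $a\le\ell$, both
alternatives give
\[
a^{5/2}d^2\le C\ell^{1/2}\int_B\omega^2dy .
\]
We conclude by taking $\beta=4/5$ in \eqref{3.17}.
\end{proof}

For fixed $\ell$, Corollary \ref{cor3.4} bounds $|\omega(x)|$ by a multiple
of $\rho^{-4/5}$. A radial jet of Jeffery--Hamel type (see \cite{Ha}) shows
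that this exponent is optimal.

\begin{proposition}\label{prop3.5}
There are constants $\ell,c>0$ with the following property. For every large
$\rho$ there is a solution of \eqref{1.1}--\eqref{1.2}, smooth near the
closure of a disc $B=B_\rho(x)$, which satisfies \eqref{3.1}--\eqref{3.2}
and
\[
\sup_B|u|\le1,\qquad \int_B|\nabla u|^2dy\le\ell,\qquad
|\omega(x)|\ge c\,\rho^{-4/5}.
\]
\end{proposition}

\begin{proof}
Let $\lambda=\rho^{4/5}$, $k=\sqrt{\lambda/2}$ and
$g(\theta)=\lambda\big(3\cosh^{-2}(k\theta)-1\big)$. Then
$g''+g^2=\lambda^2$ and $\lambda^2k=\rho^2/\sqrt2$. In polar coordinates
$(r,\theta)$ on the half-plane $|\theta|<\pi/2$, the pair
\[
u=\frac{g-2}{r}\,e_r,\qquad p=\frac{2g-2-\lambda^2/2}{r^2}
\]
solves \eqref{1.1}--\eqref{1.2}, with
\[
\omega=-\frac{g'}{r^2},\qquad \Phi=\frac{g^2-\lambda^2}{2r^2}.
\]
Let $x$ be the point $r=2\rho$, $\theta=1/k$. For large $\rho$ the closure
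of $B$ lies in the half-plane, and $\rho<r<3\rho$ in $B$. Both $|\omega(x)|$
and $\sup_B|\omega|$ are comparable to $\lambda k\rho^{-2}$, that is to
$\rho^{-4/5}$. Moreover
\[
\sup_B|u|\le C\rho^{-1/5},\qquad
\int_B|\nabla u|^2dy\le\frac{C\lambda^2k}{\rho^2}\le C,\qquad
\sup_B|\nabla\Phi|\le\frac{C\lambda^2k}{\rho^3}\le\frac C\rho .
\]
The function $\Phi$ is monotone in $r$ and has at most four intervals of
monotonicity in $\theta$. Integrating along rays and along circles, we get
$\int_{B\cap\{\Phi\in I\}}|\nabla\Phi|\,dy\le C\rho|I|$. Together with the
bound on $\nabla\Phi$, this gives \eqref{3.1} with $\ell$ independent of
$\rho$.
\end{proof}

\section{Decay results}

We return to the exterior domain and state two results. The first one holds
for every $D$-solution. In this section $C$ may depend on the solution, and
\[
M(r)=\max_{|x|=r}|\omega(x)| .
\]

\begin{theorem}\label{th4.1}
Let $(u,p)$ be a $D$-solution. Then
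\begin{equation}\label{4.1}
M(r)^{5/2}\le\frac{C}{r^2}\int_{\{r/2<|y|<3r/2\}}\omega^2dy
\qquad\text{for all }r>2R,
\end{equation}
and $\int_{2R}^\infty M(r)^{5/2}\,r\,dr<\infty$. As $|x|\to\infty$ we have,
uniformly in the direction,
\begin{gather}
|\omega(x)|+|\nabla\omega(x)|=o(|x|^{-4/5}),\label{4.2}\\
|\nabla u(x)|+|\nabla p(x)|=o(|x|^{-4/5}\ln|x|).\label{4.3}
\end{gather}
\end{theorem}

The rate is better when the velocity does not become too small.

\begin{theorem}\label{th4.2}
Let $(u,p)$ be a $D$-solution. Assume that there are $\alpha\ge0$ and
$c_0>0$ such that $|u(x)|\ge c_0|x|^{-\alpha}$ for large $|x|$. Then
$\omega(x)=O(|x|^{\alpha-1})$.
\end{theorem}

\begin{remark}
Theorem \ref{th4.2} improves on Theorem \ref{th4.1} when $\alpha<1/5$. The
two exponents coincide for $\alpha=1/5$, and $\rho^{-1/5}$ is the size of
the velocity in the example of Proposition \ref{prop3.5}. That example
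depends on $\rho$ and is only considered in a disc. It does not show that
\eqref{4.2} is optimal for a fixed $D$-solution.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th4.1}]
Let $\ell=1+\ell_0+K^2\sup_E|\omega|$, which is finite by Theorem
\ref{th2.3}. By Lemma \ref{lem2.5}, conditions \eqref{3.1}--\eqref{3.2} hold
with this $\ell$ in every disc contained in $E$. Corollary \ref{cor3.4},
applied in $B_{r/2}(x)$ with $|x|=r$, gives \eqref{4.1}. By Fubini's
theorem,
\[
\int_{2R}^\infty M(r)^{5/2}\,r\,dr\le C\ln3\int_E\omega^2dy<\infty .
\]
The integral in \eqref{4.1} tends to $0$ as $r\to\infty$, hence
$M(r)=o(r^{-4/5})$. Since $u$ is bounded in $E$, the interior estimates for
$L\omega=0$ give
\[
\sup_{B_1(x)}|\nabla\omega|\le C\sup_{B_2(x)}|\omega|\qquad(|x|>R+2),
\]
and \eqref{4.2} follows.

To prove \eqref{4.3}, let $|x|=r$ be large, let $B=B_{r/2}(x)$ and set
\[
z(y)=\frac1{2\pi}\int_B\frac{(y-\xi)^\perp}{|y-\xi|^2}\,\omega(\xi)\,d\xi .
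\]
The field $u-z$ has zero divergence and zero curl in $B$, so it is harmonic
there. Since $\|\nabla z\|_{L^2(\R^2)}=\|\omega\|_{L^2(B)}$, we obtain
\[
|\nabla(u-z)(x)|\le\frac Cr\,\|\nabla u\|_{L^2(B)}\le\frac Cr .
\]
The matrix $\nabla z(x)$ is the sum of a multiple of $\omega(x)$ and of a
singular integral whose kernel is homogeneous of degree $-2$ and has zero
mean on circles. Splitting this integral at $|\xi-x|=1$, we get
\[
|\nabla z(x)|\le C\sup_{B_1(x)}|\nabla\omega|+C\ln r\,\sup_B|\omega| .
\]
With \eqref{4.2} this proves the estimate of $\nabla u$. The estimate of
$\nabla p$ follows from $\nabla p=\nabla^\perp\omega-(u\cdot\nabla)u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4.2}]
We keep the same $\ell$. Let $|x|=r$ be large and $B=B_{r/2}(x)$. We may
assume that $|\omega(x)|\ge r^{-2}$. For $\eta\in C_c^\infty(B_{3r/4}(x))$
the equation $L\omega=0$ gives
\[
2\int\eta|\nabla\omega|^2dy=\int\omega^2(\Delta\eta+u\cdot\nabla\eta)\,dy .
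\]
Since $u$ is bounded and $\omega\in L^2(E)$, a standard choice of $\eta$
yields
\begin{equation}\label{4.4}
\int_B|\nabla\omega|^2dy\le\frac Cr .
\end{equation}

Choose $x_0$, $d$ and $a$ as in \eqref{3.17}, with $\rho=r/2$ and $\beta=1$.
Then $a\ge r^{-2}$, and it is enough to prove that $ad\le Cr^\alpha$. We
apply Theorem \ref{th3.1} in $B_{d/2}(x_0)$. In the first alternative
$a^2d^2\le C\ell$, and there is nothing more to prove. In the second one
there is an interval $I$ of length $K\sqrt{a\ell}$ such that
\[
a^{5/2}d^2\le C\int_{B\cap\{\Phi\in I\}}\omega^2dy
\le Cr^{2\alpha}\int_{B\cap\{\Phi\in I\}}\omega^2|u|^2dy .
\]
By \eqref{2.1} we have $\omega^2|u|^2\le2|\nabla\Phi|^2+2|\nabla\omega|^2$.
Using \eqref{2.4}, \eqref{4.4} and $r^{-1}\le\sqrt a$, we arrive at
\[
a^{5/2}d^2\le Cr^{2\alpha}\big(\sqrt a+r^{-1}\big)\le Cr^{2\alpha}\sqrt a .
\]
Hence $ad\le Cr^\alpha$, and $|\omega(x)|\le2ad/r\le Cr^{\alpha-1}$.
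\end{proof}

\end{document}
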